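# Absence of Gapless Fulde–Ferrell States and Topological Supersolidity in One-Dimensional Spin-Orbit-Coupled Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field ground states of a spin-orbit-coupled Fermi gas on a chain, allowing the pairing field to vary freely in space. We prove that, at every coupling strength, every paired Fulde–Ferrell ground state is fully gapped. The gapless topological Fulde–Ferrell phase therefore does not exist, and the Majorana number of a plane-wave ground state cannot change continuously. Periodic pairing patterns with ordinary Bogoliubov Fermi seas are excluded as well. A weak-coupling expansion then shows what replaces the gapless phase near the lower edge of the spin-orbit gap. Quasiparticles self-trap and crystallize, producing a gapped supersolid with Majorana end modes. We obtain its onset, profile and gap in closed form.

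*Introduction.*—Finite-momentum pairing and Majorana modes were predicted to coexist in spin-orbit-coupled Fermi gases in 2013 [1–4]. For a one-dimensional (1D) lattice, Chen [1] minimized the mean-field energy over plane waves. He found two topological Fulde–Ferrell–Larkin–Ovchinnikov (*topo*-FFLO) phases, one gapped and one gapless, and suggested that the second might bind Majorana modes if its remaining Fermi points were gapped. The plane-wave ansatz is still standard. A 2026 study of altermagnetic wires uses it to obtain a nodal phase, joined continuously to the gapped topological one [5].

Several neighboring results bear on these gapless phases. Bogoliubov Fermi surfaces are prone to weak-coupling instabilities [6], and Fermi points of Andreev edge states can drive a Peierls instability of the order parameter [7]. First-order topological transitions occur in Ref. [5] and in a Kitaev chain coupled to an elastic field, where polarons also form [8]. Amplitude-modulated pairing with spin-orbit coupling has been found in lattice calculations and in bilayer films [9]. These works do not decide whether a gapless Fulde–Ferrell wire can be a ground state, because the matrix elements driving an instability could vanish.

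In this Letter we show that they never all vanish. This is a theorem, valid at any coupling. We then derive a topological phase of the model of Ref. [1] in which the pairing amplitude and the density are spontaneously modulated. That second result is an asymptotic derivation. We estimate the neglected terms but do not bound them rigorously.

*Model and phase diagram.*—With $c_x=(c_{x\uparrow},c_{x\downarrow})^T$, consider

$$
H[\Delta]=\sum_x\big(c_x^\dagger Tc_{x+1}+\text{H.c.}+c_x^\dagger Ac_x\big)-\sum_x\big(\Delta_xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}+\text{H.c.}\big).\tag{1}
$$

The Bloch matrix is $H_0(p)=Te^{ip}+T^\dagger e^{-ip}+A$, with $A$ Hermitian. We assume only that

$$
\langle n,Tn\rangle\neq0\quad\text{for every spinor }n\neq0.\tag{2}
$$

After a global spin rotation, the model of Ref. [1] reads

$$
H_0(p)=-2t\cos p-\mu+(2\lambda\sin p+h_\parallel)\sigma_3+h_\perp\sigma_1,\tag{3}
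$$

with $\lambda^2=\lambda_y^2+\lambda_z^2$, $h_\parallel=h\lambda_y/\lambda$ and $h_\perp=h\lambda_z/\lambda$. It satisfies Eq. (2) for $t\ne0$. So does the wire of Ref. [5] when $|J_A|<|t|$ in its notation.

Let $e[\Delta]$ be the lowest energy per site of $H[\Delta]+\sum_x|\Delta_x|^2/g$ on the infinite chain, where $g>0$ is the attraction ($V_s$ in Ref. [1]). A *ground state* minimizes $e$ over all bounded fields. A field is *periodic* if $\Delta_{x+P}=e^{iqP}\Delta_x$ for some $P$ and $q$. It is a *plane wave* if $P=1$.

**Theorem 1.** Assume Eq. (2) and let $g>0$ be arbitrary.

(a) Every plane-wave ground state with $\Delta\ne0$ has a full quasiparticle gap.

(b) No periodic ground state with $\Delta\not\equiv0$ has two zero-energy Bloch modes of positive velocity together with two of negative velocity. In particular, none has a Bogoliubov Fermi sea with nonzero Fermi velocities.

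Part (a) has no exceptional parameters. It removes the gapless *topo*-FFLO region from the phase diagram of Ref. [1], including at the coupling $V_s=2.5t$ used there. It also removes the nodal phase of Ref. [5] in the range stated above.

The Majorana number [10] of a plane wave is

$$
\mathcal M=\operatorname{sgn}\Big\{\big[\det H_0(\tfrac q2)+|\Delta|^2\big]\big[\det H_0(\tfrac q2+\pi)+|\Delta|^2\big]\Big\}.\tag{4}
$$

By (a), neither factor vanishes in a paired ground state. Hence $\mathcal M$ is constant along every continuous family of paired plane-wave ground states. A topological transition requires a jump or an intervening state of another kind.

**Theorem 2.** Consider Eq. (3) with $t,\lambda,h_\perp>0$.

(a) If a band crosses the Fermi level, $\Delta=0$ is not a ground state for any $g>0$.

(b) If $h_\parallel\ne0$ and there are four simple Fermi points, then for all sufficiently small $g$ no plane wave is a ground state.

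The proofs are in Secs. I–III of the Supplemental Material.

*Topological supersolid in real space.*—We now follow model (3), with $h_\parallel\neq0$, from two Fermi points to four. At the Lifshitz point between these regimes, a band touches the Fermi level at $p_0$ with dispersion $s(p-p_0)^2/2m$, where $s=\pm1$. The other two Fermi points, $p_R$ and $p_L$, have speeds $v_R$ and $v_L$. Let $n_0,n_R,n_L$ be the normalized band spinors, and write $a\wedge b=a_\uparrow b_\downarrow-a_\downarrow b_\uparrow$. The coefficients of the Cooper logarithms are

$$
\nu=\frac{|n_R\wedge n_L|^2}{\pi(v_R+v_L)},\qquad \nu_j=\frac{|n_0\wedge n_j|^2}{2\pi v_j}\quad(j=R,L).
$$

We assume $\nu>2\nu_j$ for both $j$. This holds at the lower edge of the spin-orbit gap for small Zeeman fields, including equal Rashba and Dresselhaus couplings (Sec. IV).

The outer Fermi points pair at $q\simeq p_R+p_L$, with amplitude $\Delta_0\sim te^{-1/g\nu}$. Let $-\zeta$ be the bottom of the quasiparticle band near $p_0$ in this plane wave, so that a gapless pocket would open at $\zeta=0$. Define

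$$
\beta=\frac{\langle n_0,H_0(q-p_0)n_0\rangle}{\det H_0(q-p_0)},\qquad U=\frac{2\beta^2\Delta_0^2}{\nu},\qquad z=\frac{2\zeta}{mU^2}.\tag{5}
$$

The constant $\beta$ is finite and nonzero. For $g\to0$ at fixed $z$, Secs. IV–VI give the following result.

For $z<-1/12$ the ground state is the gapped *topo*-FFLO plane wave. For $z>-1/12$ it is, up to a translation and a phase,

$$
\Delta_x\simeq\Big[\Delta_0+\frac{s\,mU^2}{4\beta\Delta_0}\,u(mUx)\Big]e^{iqx},\qquad
u(X)=2\kappa^2\Big[1-\frac{\mathsf E'}{\mathsf K'}-\operatorname{dn}^2(\kappa X|r)\Big].\tag{6}
$$

Here $\mathsf K'$ and $\mathsf E'$ are the complete elliptic integrals of parameter $1-r$, and $\kappa=\mathsf K'/\pi$. The parameter $r\in(0,1)$ is fixed by $z$ through Eq. (S9).

The state (6) has $\mathcal M=-1$ and a full gap

$$
E_{\rm gap}\simeq\tfrac12mU^2\min(z-w_2,\;w_3-z)>0,\tag{7}
$$

where

$$
(w_1,w_2,w_3)=\kappa^2\big[(r,\,1,\,1+r)-(2\mathsf E'/\mathsf K')(1,1,1)\big].\tag{8}
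$$

The mechanism is self-trapping, as in the superconducting bags of Ref. [11]. Each pocket quasiparticle deforms $|\Delta|$ and binds to the deformation with energy $mU^2/24$. These bound states form a crystal with one quasiparticle per period, starting before the plane-wave gap has closed. The pocket is thus gapped without being paired, so only one channel is paired and the Majorana end modes survive. This realizes the possibility raised in Ref. [1].

*Experimental realization.*—No ingredient beyond those of Ref. [1] is needed. The supersolid would show a density modulation $-\tfrac12s\,mU\,u(mUx)$ and a narrow quasiparticle band inside the main gap. The zero-energy peaks at the ends of the chain persist. At weak coupling the period is exponentially long, so an experiment would need intermediate coupling. Theorem 1 still applies there, but Eq. (6) is no longer controlled.

*Conclusions.*—In unrestricted mean-field theory, a 1D Fulde–Ferrell ground state obeying Eq. (2) is always gapped, so its Majorana number is always protected. Near the lower edge of the spin-orbit gap, weak attraction replaces the gapless state by a topological supersolid. Its inhomogeneity is gauge invariant, unlike the phase winding of a plane wave.

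---

# Supplemental Material

## I. Stability conditions

Write $\tilde a=i\sigma_2a^*$, which is orthogonal to $a$. An overline denotes a spatial average. Expanding $c_x=\sum(a_x\gamma+b_x\gamma^\dagger)$ gives the Bogoliubov–de Gennes (BdG) equations

$$
(H_0a)_x-\Delta_x\tilde b_x=Ea_x,\qquad (H_0b)_x-\Delta_x\tilde a_x=-Eb_x.\tag{S1}
$$

They form a Hermitian eigenvalue problem for $(a,b^*)$. For a periodic field, $a_x$ and $b_x$ are periodic functions multiplied by $e^{i(q/2+k)x}$ and $e^{i(q/2-k)x}$. We normalize $\overline{|a|^2+|b|^2}=1$.

The branches $E(k)$ and their eigenvectors can be chosen analytic in $k$. Each branch has a particle-hole *image*, given by $(a,b,k,E)\to(b,a,-k,-E)$.

By Eq. (2), $T$ is invertible. A solution of Eq. (S1) is therefore fixed by its values on two adjacent sites, and no branch vanishes identically. Every zero of a branch is an upward crossing, a downward crossing or a tangency. An image has the same type as the original.

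The trial states below are quasi-free states of the infinite chain. Restricting them to a long segment costs only a bounded boundary energy. For a state $\Psi$, let $\alpha_x=\langle c_{x\downarrow}c_{x\uparrow}\rangle$. Let $j$ be the current per site, that is, the expectation of $H_0'(p)$. Let $W$ be the excitation energy per site above the quasiparticle vacuum of $H[\Delta]$.

**Lemma 1.** If $\Delta$ is a ground state, then

$$
g\,\overline{|\alpha_x-\Delta_x/g|^2}\le W,\qquad j^2\le8\|T\|\,W.\tag{S2}
$$

*Proof.* Use $\Psi$ as a trial state for the field $g\alpha_x$. Completing the square gives the energy $e[\Delta]+W-g\overline{|\alpha-\Delta/g|^2}$, which cannot be below $e[\Delta]$.

Next boost $\Psi$ by a momentum $y$ and replace $\Delta_x$ by $e^{2iyx}\Delta_x$. This only changes $H_0(p)$ to $H_0(p+y)$. Since $\|H_0''\|\le2\|T\|$ and a site holds at most two atoms, the energy is at most $e[\Delta]+W+yj+2\|T\|y^2$. Minimizing over $y$ gives the second bound. ∎

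Taking $\Psi$ to be the vacuum gives $\Delta_x=g\alpha_x$ and $j=0$. In particular $|\Delta_x|\le g/2$.

**Lemma 2.** In a periodic ground state, let mode 1 be an upward crossing and mode 2 a downward crossing. Then at every site

$$
a_1\wedge a_2=b_1\wedge b_2=a_1\wedge b_2=b_1\wedge a_2=0.
$$

*Proof.* Let the crossings be at $k_1$ and $k_2$. For $0<y<y_1$, with $y_1$ small, the modes at $k_1+y$ and $k_2-y$ are distinct and have energies in $(0,Cy)$. For $y_0<y<y_1$, put each such pair in the state

$$
\big[\cos(\theta/y)+e^{i\varphi}\sin(\theta/y)\,\gamma_2^\dagger\gamma_1^\dagger\big]|0\rangle .
$$

With $\Lambda=\ln(y_1/y_0)$, we have $W\le C\theta^2\Lambda$ and

$$
\alpha_x-\Delta_x/g=\theta\big(-e^{i\varphi}X_x+e^{-i\varphi}Y_x\big)+O(\theta^2),
$$

$$
X=\frac{\Lambda}{2\pi}\,a_1\wedge a_2+O(1),\qquad Y=\frac{\Lambda}{2\pi}\,b_1\wedge b_2+O(1).
$$

By analyticity, the $O(1)$ terms are uniform in $y_0$. Insert this in Eq. (S2), divide by $\theta^2$, let $\theta\to0$, and average over $\varphi$. For large $\Lambda$ this gives

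$$
g\Lambda^2\,\overline{|a_1\wedge a_2|^2+|b_1\wedge b_2|^2}\le C'\Lambda .
$$

Letting $y_0\to0$ proves the first two identities. Replacing mode 2 by its image proves the other two. ∎

**Lemma 3.** At a tangency of a plane-wave ground state, $a\wedge b=0$ and

$$
J\equiv\langle a,H_0'(\tfrac q2+k)a\rangle-\langle b,H_0'(\tfrac q2-k)b\rangle=0 .
$$

*Proof.* Passing to the image if necessary, assume $E\ge0$ near the tangency. Occupy the modes in an adjacent interval of length $y$. Then

$$
W=O(y^3),\qquad \alpha-\frac\Delta g=\frac y{2\pi}\,a\wedge b+O(y^2),\qquad j=\frac y{2\pi}J+O(y^2).
$$

As $y\to0$, Eq. (S2) forces both coefficients to vanish. ∎

## II. Proof of Theorem 1

**Part (a).** For a plane wave with $\Delta\ne0$, a zero mode obeys

$$
H_0(\tfrac q2+k)a=\Delta\tilde b,\qquad H_0(\tfrac q2-k)b=\Delta\tilde a .
$$

We use three facts.

1. A zero mode has $a=0$ only if $b=0$, and conversely. Hence two independent zero modes at the same $k$ satisfy $a_1\wedge a_2\neq0$.
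2. If $a$ and $b$ are both parallel to a unit spinor $n$, then $F(p)=\langle n,H_0(p)n\rangle$ vanishes at $p=q/2\pm k$, because $\langle n,\tilde n\rangle=0$. By Eq. (2), $F$ is a constant plus a nonzero sinusoid. It has at most two zeros, and at two distinct zeros its slopes are opposite and nonzero.
3. At $k=0$ and $k=\pi$ the $4\times4$ BdG matrix has a symmetric spectrum, so its kernel has even dimension.

*There is no tangency.* Suppose first that one occurs at $k=0$ or $\pi$. The branch and its image have opposite signs nearby, so their eigenvectors are orthogonal. Fact 1 then gives $a\wedge b\ne0$, contradicting Lemma 3.

At any other $k$, Lemma 3 makes $a$ and $b$ parallel, and the points $q/2\pm k$ are distinct. Fact 2 gives

$$
J=(|a|^2+|b|^2)\,F'(\tfrac q2+k)\ne0,
$$

again contradicting Lemma 3.

*There is no crossing.* The number of negative eigenvalues is periodic in $k$. If any crossing exists, there is therefore an upward one at some $k_1$ and a downward one at some $k_2$. By Lemma 2, the spinors $a$ and $b$ of all crossing modes are parallel to a single $n$.

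By fact 1, no momentum then carries two zero modes. Since the image of the upward crossing lies at $-k_1$, it follows that $k_2\neq\pm k_1$. By fact 3, neither $k_1$ nor $k_2$ is $0$ or $\pi$. Thus $F$ vanishes at the four distinct points $q/2\pm k_1$ and $q/2\pm k_2$, contradicting fact 2.

The BdG matrix is therefore invertible for all $k$, and the spectrum is gapped. ∎

**Part (b).** The velocity of a zero mode is

$$
v=-2\operatorname{Im}\big(\langle a_x,Ta_{x+1}\rangle+\langle b_x,Tb_{x+1}\rangle\big),
$$

which is independent of $x$ by Eq. (S1). Suppose there are two modes with $v>0$ and two with $v<0$. None of them vanishes at any site. By Lemma 2, all their spinors at site $x$ lie in one complex line $\ell_x$. Since $v\ne0$, the line $T\ell_{x+1}$ is not orthogonal to $\ell_x$.

The four modes span a four-dimensional space of solutions $(a,b^*)$. The data on sites $x-1$ and $x$ with spinors in $\ell_{x-1}$ and $\ell_x$ also form a four-dimensional space, so every such datum occurs. Choose $a_{x-1}=a_x=0$ and $b_x\ne0$. Equation (S1) gives

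$$
Ta_{x+1}=\Delta_x\tilde b_x .
$$

The right side is orthogonal to $\ell_x$, while the left side lies in $T\ell_{x+1}$. Both must vanish, so $\Delta_x=0$. As $x$ is arbitrary, $\Delta\equiv0$, a contradiction.

Finally, a Fermi sea means that the number of negative eigenvalues departs from $2P$ on some interval of $k$. By particle-hole symmetry it then takes values both above and below $2P$. This requires at least two crossings in each direction. ∎

## III. Proof of Theorem 2

**Part (a).** The two bands never touch, since $h_\perp>0$. There are thus an upward and a downward crossing at momenta $p_1\ne p_2$. If $\Delta=0$ were a ground state, Lemma 2 would give a spinor $n$ with $H_0(p_1)n=H_0(p_2)n=0$. Subtracting,

$$
\big[t(\cos p_2-\cos p_1)+\lambda(\sin p_1-\sin p_2)\sigma_3\big]n=0 .
$$

The two coefficients cannot both vanish, so $n$ is an eigenvector of $\sigma_3$. Then $H_0(p_1)n=0$ forces $h_\perp=0$, a contradiction. ∎

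**Part (b).** Let $N_0(p)$ count the occupied bands. We have

$$
D(p)=\det H_0(p)=2(t^2+\lambda^2)\cos2p+4t\mu\cos p-4\lambda h_\parallel\sin p+\text{const}.\tag{S3}
$$

Suppose $N_0(q-p)=N_0(p)$ away from the Fermi points. Then $D(q-p)$ and $D(p)$ have the same four zeros and the same sign, so they coincide. This requires either $q\equiv0$ and $h_\parallel=0$, which is excluded, or $q\equiv\pi$ and $\mu=0$. In the second case $N_0(\pi-p)=2-N_0(p)$, so $N_0\equiv1$, which is also excluded.

Hence for every $q$ there is a $p$ with $N_0(p)\ne N_0(q-p)$. By compactness in $q$, it can be chosen so that all band energies at $p$ and $q-p$ exceed a fixed $g_0/2$ in modulus.

For $g<g_0$ we have $|\Delta|<g_0/2$. The BdG matrix at $k=p-q/2$ then has $N_0(p)+2-N_0(q-p)\ne2$ negative eigenvalues, whereas a gapped plane wave has exactly two at every $k$. Theorem 1(a) excludes $\Delta\neq0$, and part (a) excludes $\Delta=0$. ∎

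## IV. Mapping to a Peierls–Fröhlich chain

This section is an expansion in $\epsilon=\Delta_0/t$. We set $t=1$ in order estimates and take $\mu$ within $O(\epsilon^2)$ of the Lifshitz point.

**The condition $\nu>2\nu_j$.** Let $\hat d_i$ be the direction of $(h_\perp,\,2\lambda\sin p_i+h_\parallel)$. Within the lower band, $|n_i\wedge n_j|^2=(1-\hat d_i\cdot\hat d_j)/2$. At the lower edge of the spin-orbit gap, to first order in $h$,

$$
\hat d_0=(1,-y),\qquad \hat d_{R,L}=(\tau,\pm1),\qquad \frac{2v_{R,L}}{v_R+v_L}=1\pm y,
$$

with $y=th_\parallel/2\lambda^2$ and $\tau=h_\perp(t^2+\lambda^2)/4t\lambda^2$. Therefore $\nu/2\nu_j=1+\tau+O(h^2)$. This exceeds 1 for small $h$ at any fixed field direction with $h_\perp>0$.

**Selection of the pair momentum.** Let $\xi$ denote the band energies, $\varrho$ the one-body density matrix and $\mathsf A$ the pairing matrix. We use the constraint $\varrho-\varrho^2\ge\mathsf A\mathsf A^\dagger$, as in Ref. [12]. For any positive function $\Omega$ of band and momentum, set $\varrho_0=(1-\xi/\Omega)/2$. Then

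$$
\operatorname{Tr}\xi\varrho=\operatorname{Tr}\Omega\big[(\varrho-\varrho_0)^2+\varrho-\varrho^2-\varrho_0^2\big]\ge\operatorname{Tr}\Omega\big(\mathsf A\mathsf A^\dagger-\varrho_0^2\big).
$$

Write $\alpha_x=\sum_p\alpha_pe^{ipx}$. The Cauchy–Schwarz inequality gives

$$
e\ge e_{\rm normal}-\sum_\sigma\int\frac{dk}{2\pi}\frac{(\Omega_\sigma-|\xi_\sigma|)^2}{4\Omega_\sigma}+\sum_p\Big[\frac1{\chi(p)}-g\Big]|\alpha_p|^2,
$$

$$
\chi(p)=\frac12\sum_{\sigma\sigma'}\int\frac{dk}{2\pi}\frac{|n_\sigma(k)\wedge n_{\sigma'}(p-k)|^2}{\Omega_\sigma(k)+\Omega_{\sigma'}(p-k)} .
$$

Choose $\Omega=(\xi^2+C\epsilon^2)^{1/2}$ near $p_R$ and $p_L$, $\Omega=(\xi^2+C\epsilon^4)^{1/2}$ near $p_0$, and $\Omega=|\xi|$ elsewhere. The integral subtracted from $e_{\rm normal}$ is then $O(\epsilon^2)$.

The function $\chi$ has only three logarithmic peaks. Their heights are $\nu\ln(1/\epsilon)$ at $p_R+p_L$ and $2\nu_j\ln(1/\epsilon)$ at $p_0+p_j$. For large enough $C$ we have $g\chi\le1$ everywhere. Since $\nu>2\nu_j$, the product $g\chi$ stays a fixed distance below 1 for $|p-q|>\sqrt\epsilon$.

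These distant harmonics thus have stiffness of order $1/g$ and total weight $\sum|\Delta_p|^2=O(g\Delta_0^2)$. By momentum conservation a slow modulation does not source them, so we drop them. This leaves $\Delta_x=\psi(x)e^{iqx}$ with $\psi$ slowly varying.

**The outer Fermi points.** Linearize the dispersion at $p_R$ and $p_L$. At imaginary energy $i\omega$, Eq. (S1) becomes a $2\times2$ first-order system in $x$. After rescaling the components by $\sqrt{v_{R,L}}$, its traceless generator is Hermitian with norm

$$
\Big[\frac{\omega^2}{v^2}+\frac{|n_R\wedge n_L|^2|\psi|^2}{v_Rv_L}\Big]^{1/2},\qquad \frac2v=\frac1{v_R}+\frac1{v_L}.
$$

The fermionic energy per site is $-\pi^{-1}\int_0^\infty d\omega$ of the growth rate of this system. A growth rate cannot exceed the mean norm of its generator. Integrating over $\omega$, and absorbing the cutoff and $1/g$ into $\Delta_0$, gives

$$
e_{\rm out}\ge\nu\,\overline{|\psi|^2\big[\ln(|\psi|/\Delta_0)-\tfrac12\big]}.\tag{S4}
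$$

Equality holds for constant phase when $|\psi|$ varies slowly on the coherence length $v/\Delta_0$. For $|\psi|=\Delta_0+\eta$, the excess energy is $\nu\overline{\eta^2}$.

**The pocket.** A fermion near $p_0$ couples through $\psi$ to nonresonant states near $q-p_0$. Eliminating $b$ from Eq. (S1) adds $|\psi|^2H_0(q-p_0)/\det H_0(q-p_0)$ to its Hamiltonian. Its energy therefore shifts by $\beta|\psi|^2$, with $\beta$ given by Eq. (5).

The denominator of $\beta$ is nonzero, since $q-p_0=p_{R}$ or $p_L$ would make $p_0$ an outer Fermi point, and $q-p_0\ne p_0$ is shown next. By Eq. (S3), the four roots of $D$ in the variable $e^{ip}$ have product 1. Thus $q\equiv-2p_0$, and $q-p_0\equiv p_0$ would require $p_0\in\frac\pi2\mathbb Z$. At these momenta $D$ has no double zero when $h_\parallel\ne0$.

The numerator is also nonzero. The function $\langle n_0,H_0(p)n_0\rangle$ is a constant plus a sinusoid and has a double zero at $p_0$, so it has no other zero.

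The pocket quasiparticles, which are holes if $s=-1$, thus have the Hamiltonian

$$
-\frac{\partial_x^2}{2m}+V-\zeta,\qquad V=s\beta(|\psi|^2-\Delta_0^2).
$$

By the Lieb–Thirring inequality they gain at most $C\,\overline{(\zeta-V)_+^{3/2}}$ in energy. This is $O(\epsilon^3)$ for deformations of size $\Delta_0$, while the cost in Eq. (S4) is of order $\epsilon^2$. We may therefore linearize, $V=2s\beta\Delta_0\eta$, and the cost becomes $\overline{V^2}/2U$.

Set $X=mUx$ and $V=mU^2u/2$. Relative to the plane wave with an empty pocket, the energy is $\frac12m^2U^3\mathcal F[u]$, where

$$
\mathcal F[u]=\tfrac14\overline{u^2}-\int_{-\infty}^zN(w)\,dw .\tag{S5}
$$

Here $N$ is the integrated density of states of $-\partial_X^2+u$.

**Neglected terms.** The retained scales are $U\sim\epsilon^2$, $\eta\sim\epsilon^3$, $V\sim\epsilon^4$ and $\partial_x\sim\epsilon^2$, with energy density $\epsilon^6$. We take $\Delta_0$, $q$ and $\zeta$ from the exact lattice plane wave, so larger uniform corrections cancel in the energy difference. The remaining corrections are as follows.

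- Gradients of $\eta$, higher powers of $\eta$, and the cubic part of the pocket dispersion have relative size $\epsilon^2$.
- A phase gradient has stiffness of order 1 and a source of order $\epsilon^4/g$. Its relative contribution is $\epsilon^2/g^2$.
- The pocket changes the stiffness of the harmonics near $2p_0$ and $p_0+p_j$ by $o(1)$, compared with $1/g$. They remain uncondensed.

All these corrections vanish as $g\to0$.

## V. Analytical solution of the crystal

Equation (S5) is the Peierls–Fröhlich functional, whose one-gap solution is due to Belokolos and to Brazovskii, Gordyunin and Kirova [13]. For completeness we prove its global minimality among smooth periodic $u$ of arbitrary period.

We use the standard properties of the quasimomentum $Q(w)$ [14]. It is analytic in the upper half plane. Its boundary value is $\pi N+i\Gamma$, where $\Gamma\ge0$ vanishes exactly on the spectrum. At infinity,

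$$
Q=w^{1/2}-\frac{\overline u}{2w^{1/2}}-\frac{\overline{u^2}}{8w^{3/2}}+o(w^{-3/2}).
$$

For $0<r<1$, take $w_i$ from Eq. (8) and define

$$
R^2=\prod_{i=1}^3(w-w_i),\qquad w_*=\tfrac12\sum_iw_i=w_3-\kappa^2\frac{\mathsf E'}{\mathsf K'},\qquad \Phi(w)=\int_{w_3}^w\frac{w'-w_*}{R(w')}\,dw',
$$

with $R>0$ for $w>w_3$. Substitute $w=w_3-\kappa^2\operatorname{dn}^2(\cdot\,|1-r)$ on $[w_1,w_2]$ and $w=w_1+\kappa^2\operatorname{dn}^2(\cdot\,|r)$ on $[w_2,w_3]$. With Legendre's relation, this gives

$$
\int_{w_1}^{w_2}\frac{w-w_*}{|R|}\,dw=0,\qquad \int_{w_2}^{w_3}\frac{w-w_*}{|R|}\,dw=\frac{\pi\kappa}{\mathsf K'}=1 .\tag{S6}
$$

In particular $w_1<w_*<w_2$. On the real axis it follows that:

- $\operatorname{Re}\Phi$ is positive inside $[w_1,w_2]$ and $[w_3,\infty)$, and zero elsewhere.
- $\operatorname{Im}\Phi$ exceeds 1 below $w_1$, equals 1 on $[w_1,w_2]$, decreases to 0 across the gap, and vanishes above $w_3$.

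At infinity, $\Phi=2w^{1/2}+f_r\,w^{-3/2}+\cdots$ for a real constant $f_r$. The $w^{-1/2}$ term is absent by the choice of $w_*$. Integrating $Q\Phi$ around a large upper half disk and taking the imaginary part gives

$$
\tfrac14\overline{u^2}=f_r+\int N\operatorname{Im}\Phi\,dw+\frac1\pi\int\Gamma\operatorname{Re}\Phi\,dw .\tag{S7}
$$

Hence

$$
\mathcal F[u]=f_r+\int N\,\big(\operatorname{Im}\Phi-\mathbf 1_{w<z}\big)\,dw+\frac1\pi\int\Gamma\operatorname{Re}\Phi\,dw .\tag{S8}
$$

Now choose $r$ so that

$$
z=\int_{w_2}^{w_3}\frac{w\,(w-w_*)}{|R|}\,dw .\tag{S9}
$$

By Eq. (S6), the right side lies strictly between $w_2$ and $w_3$. It tends to $-1/12$ as $r\to1$ and to $+\infty$ as $r\to0$. Every $z>-1/12$ is therefore attained.

Integration by parts shows that $\operatorname{Im}\Phi-\mathbf 1_{w<z}$ has zero integral over $[w_2,w_3]$. On that interval it is negative below $z$ and positive above. Since $N$ is nondecreasing, the interval contributes a nonnegative amount to Eq. (S8). All other contributions are nonnegative as well.

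Thus $\mathcal F\ge f_r$, with equality exactly when the spectrum is $[w_1,w_2]\cup[w_3,\infty)$. By Hochstadt's theorem [15], a periodic potential with a single finite gap is a Lamé potential. With these band edges it is a translate of the $u$ in Eq. (6). This also shows that $r$ is unique. Since $w_2<z<w_3$, Eq. (7) follows.

In the limit $r=1$ we have $\Phi=2\sqrt w$ and $f_r=0$. The same argument gives $\mathcal F\ge0$ at $z=-1/12$. Since $\mathcal F$ is nonincreasing in $z$, the uniform state $u=0$ is optimal for all $z\le-1/12$.

## VI. Evaluation of the $\mathbb Z_2$ invariant

Consider first the gapped plane wave just outside the crystal phase. The determinant $D(p)$ changes sign at $p_R$ and $p_L$. The points $q/2$ and $q/2+\pi$ are the midpoints of the two arcs between them, and neither equals $p_0$. Equation (4) therefore gives $\mathcal M=-1$.

For the crystal, take a ring containing an even number of periods. Then $\mathcal M$ is the product of the Pfaffian signs for periodic and antiperiodic boundary conditions [10]. Separate the pocket modes with $|p-p_0|<\sqrt\epsilon$ from the rest. Each Pfaffian factorizes into that of the remaining modes and that of the Schur complement on the pocket.

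The remaining modes have a gap of order $\Delta_0$. It stays open while we remove $\eta$ and move $\zeta$ back into the plane-wave phase, so their Pfaffian sign is unchanged.

The Schur complement is the number-conserving pocket Hamiltonian, up to corrections too small to close the gap (7). Its Pfaffian sign is the parity of the number of occupied levels. For either boundary condition this number equals the number of periods, because exactly one Bloch band is filled.

The pocket therefore contributes $+1$ to the product, and $\mathcal M=-1$. An open chain has an unpaired Majorana mode at each end [10].

## VII. Discussion of the range of validity

All statements concern the zero-temperature pairing functional used in Ref. [1], which omits Hartree–Fock terms and quantum fluctuations. Treating the pairing field as static is controlled when many identical tubes share that field. In a single isolated tube, exchange corrections to self-trapping need not be small, and we make no claim beyond mean-field theory.

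Theorems 1 and 2 and the minimization in Sec. V involve no further approximation. The reduction in Sec. IV and its use in Sec. VI are asymptotic.

At the upper edge of the spin-orbit gap, small fields give $\nu/2\nu_j\simeq1-\tau$, so our bound on competing harmonics narrowly fails. There the derivation shows only that the crystal is optimal among states near the plane wave, which requires just $\nu>\nu_j$. Far inside the four-Fermi-point region we expect the pocket to pair as well, giving $\mathcal M=+1$. We have not located that transition.
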